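\documentclass[12pt,oneside]{amsproc}
\usepackage{amsfonts,amssymb,amsmath}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\ko}{\Bbbk}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\dd}{\partial}
\newcommand{\Ey}{{{^Y}\!E}}
\newcommand{\Ex}{{{^X}\!E}}
\newcommand{\br}{\widetilde{b}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}[stmcounter]{Lemma}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title[Homology of torus spaces, facet by facet]{Homology of torus spaces with acyclic proper faces, one facet at a time}
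\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a principal $T^n$-bundle over an $n$-dimensional manifold with corners whose proper faces are acyclic, or over any Buchsbaum pseudo-cell complex. Let $X$ be obtained from $Y$ by collapsing a characteristic circle over each facet. A theorem of Ayzenberg says that the map $Y\to X$ identifies the second pages of the spectral sequences of the face filtrations below the diagonal, and is injective on the diagonal. His proof rests on a duality between a cellular sheaf and a cosheaf. We replace the duality by a short induction on the degree of exterior forms, which works over the integers and over any field. The description of the spectral sequence for a trivial bundle and the formulas for its diagonal terms in $h$-, $h'$- and $h''$-numbers follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

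Let a compact torus $T=T^n$ act on a closed $2n$-manifold $X$ in a locally standard way. Then $X$ can be rebuilt from the orbit space $Q$, which is a manifold with corners: one takes a principal $T$-bundle $Y\to Q$ and collapses a suitable circle over each facet \cite{Yo}. The dimension of faces filters both $Y$ and $X$, so the quotient map $f\colon Y\to X$ gives a morphism $f^r_*\colon\Ey^r_{p,q}\to\Ex^r_{p,q}$ of homological spectral sequences.

\begin{problem}
How much of $\Ex^r_{*,*}$ can be read off from the bundle $Y$?
\end{problem}

Masuda and Panov \cite{MasPan} computed the cohomology of $X$ when every face of $Q$, including $Q$, is acyclic. Ayzenberg \cite{Ay} removed the assumption on $Q$ itself. His main theorem states that $f^2_*$ is bijective for $q<p$ and injective for $q=p$, and that the higher differentials of $X$ are induced from those of $Y$. It holds for all Buchsbaum pseudo-cell complexes, a class that also contains the cones over Buchsbaum simplicial posets.

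The difficulty lies in one vanishing statement, called the Key lemma in \cite{Ay}: the kernel of $f^1_*$ has no homology in bidegrees with $p\geqslant q$. There it is deduced from a duality theorem. One introduces a cosheaf of principal ideals, builds from it a Taylor-type resolution of the kernel sheaf, proves exactness using a multigrading, and compares the two spectral sequences of the resulting bicomplex. The later paper \cite{AyI} obtains the same duality from a filtered double complex, and \cite{AyII} quotes the result. We know of no earlier proof in this generality that avoids the duality. Related vanishing theorems for simplicial fans, due to Oda \cite[Prop.~4.1]{Oda} and to Amini and Piquerez \cite{AP}, are also proved with double complexes.

We prove the Key lemma directly, by collapsing the circles one after another. At the $j$-th step the kernel grows by a complex of the same kind as the first page of $X$, but this complex lives on the $j$-th facet and has exterior degree lower by one. The facet is acyclic, so induction on the exterior degree applies. Apart from long exact sequences, the only tool is the fact that a basis vector of an exterior algebra generates its own annihilator.

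The device has a classical model, the residue sequence for logarithmic forms, which removes one component of a normal crossing divisor and lowers the degree of forms by one \cite[2.3]{EV}. An ordering of the rays of a fan is also used by Adiprasito and Bj\"orner \cite[Sec.~9]{AB} to prove a half-space vanishing theorem in tropical homology. Theorems \ref{thmMain}--\ref{thmCone} below are due to Ayzenberg and are numbered as in \cite{Ay}. The reduction to the Key lemma, the intermediate page $E^{1+}$, and the use of Euler characteristics on the diagonal are his as well. Our contribution is the proof of the Key lemma, together with a shorter count of the diagonal ranks. No result of \cite{Ay,AyI,AyII} is used in the proofs. One clause of \cite[Th.~1]{Ay}, about the single entry $p=q=n$, is false as printed and is proved here in corrected form (Remark \ref{remCorner}).

Sections \ref{secPrelim} and \ref{secTorus} fix the setting and describe the first pages. Section \ref{secMain} states the results and derives Theorems \ref{thmMain} and \ref{thmTrivial} from the Key lemma, which is proved in Section \ref{secKey}. Section \ref{secRanks} contains the rank computations, and Section \ref{secRemarks} some complements.

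\section{Preliminaries on pseudo-cell complexes}\label{secPrelim}

Throughout, $n\geqslant1$, the coefficient ring $\ko$ is $\Zo$ or a field, and $\dim$ of a module means its rank. A finite poset is \emph{simplicial} if it has a least element and all its lower intervals are boolean lattices. The following notions come from \cite{Ay}.

A \emph{pseudo-cell complex} is a space $Q$ with a filtration $\varnothing=Q_{-1}\subset Q_0\subset\dots\subset Q_n=Q$ of the following kind. The space $Q_p$ arises from $Q_{p-1}$ by attaching finitely many CW-pairs $(G,\dd G)$, with $G$ compact and connected and $\dim\dd G<\dim G=p$. The spaces $G$ are called \emph{faces}, and each $\dd G$ is attached injectively onto a union of faces of smaller dimension. Thus $Q$ is the disjoint union of the open faces $G^\circ=G\setminus\dd G$.

The complex is \emph{simple} if its faces, ordered by reverse inclusion, form a simplicial poset $S$ of rank $n$ with least element $Q$, in which the rank of $G$ is $\codim G=n-\dim G$. Faces other than $Q$ are \emph{proper}; their union is $\dd Q=Q_{n-1}$. We number the faces of codimension one, the \emph{facets}, in an arbitrary order $F_1,\dots,F_m$. A face $G$ lies in exactly $\codim G$ of them.

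\begin{defin}
A simple pseudo-cell complex is Buchsbaum if every proper face $G$ satisfies $\Hr_*(G)=0$ and $H_i(G,\dd G)=0$ for $i\neq\dim G$.
\end{defin}

In \cite{Ay} the faces are required to be acyclic over $\Zo$; acyclicity over $\ko$ will be enough.

\begin{ex}\label{exCone}
A compact connected nice manifold with corners whose proper faces are acyclic and orientable is Buchsbaum, by Lefschetz duality.

For a pure simplicial poset $S$, let $P(S)$ be the order complex of $S$, least element included. It is the cone over the geometric realization $|S|$. The order complexes of the subsets $S_{\geqslant I}$, $I\in S$, make $P(S)$ a simple pseudo-cell complex with poset $S$. Each face is the cone over its boundary, which is the link of $I$. The poset $S$ is Buchsbaum precisely when $P(S)$ is.
\end{ex}

From now on $Q$ is a Buchsbaum pseudo-cell complex of dimension $n$. For a proper face $G$ put $o(G)=H_{\dim G}(G,\dd G)$. This module is free, being the top homology of a CW-pair. A union $Z$ of proper faces has the cellular chain complex
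\[
C_p(Z)=H_p(Z\cap Q_p,\,Z\cap Q_{p-1})=\bigoplus_{G\subset Z,\ \dim G=p}o(G).
\]
As for CW-complexes, $C(Z)$ computes $H_*(Z)$, because each $H_*(G,\dd G)$ is concentrated in degree $\dim G$.

\begin{lemma}\label{lemIntersect}
The intersection of a face $G$ with a facet $F$ is a disjoint union of proper faces, possibly empty.
\end{lemma}

\begin{proof}
Let $x\in G\cap F$ lie in the open face $H^\circ$. The faces containing $x$ are those containing $H$, so they form a boolean lattice. Hence there is a largest one among them that lies in both $G$ and $F$. Therefore $x$ belongs to exactly one maximal face of $G\cap F$.
\end{proof}

\section{Torus spaces and their first pages}\label{secTorus}

Let $\Lambda=\bigoplus_q\Lambda^{(q)}=H_*(T)$, the exterior algebra on $H_1(T)\cong\ko^n$.

\begin{defin}
A characteristic map assigns to each facet $F_i$ a circle subgroup of $T$, with fundamental class $\omega_i\in H_1(T)$, so that for each proper face $G$
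\begin{equation}\label{eqStar}
\text{the classes $\omega_i$ with $G\subset F_i$ form part of a basis of $H_1(T)$.}
\end{equation}
\end{defin}

Let $T_G\subset T$ be the subtorus generated by the circles of the facets containing $G$, and let $\I(G)\subset\Lambda$ be the ideal generated by their classes. We have $T\cong T_G\times T/T_G$ and $\dim T_G\leqslant\codim G$. By \eqref{eqStar}, these classes therefore form a basis of $H_1(T_G)$. Thus $H_*(T/T_G)=\Lambda/\I(G)$, an exterior algebra on $\dim G$ generators.

\begin{con}
Fix a characteristic map and a principal $T$-bundle $\rho\colon Y\to Q$. Let $f\colon Y\to X$ be the quotient map that collapses every $T_G$-orbit over $G^\circ$ to a point, for each proper face $G$. The filtrations $Y_p=\rho^{-1}(Q_p)$ and $X_p=f(Y_p)$ give spectral sequences
\[
\Ey^1_{p,q}=H_{p+q}(Y_p,Y_{p-1})\Rightarrow H_{p+q}(Y),\qquad
\Ex^1_{p,q}=H_{p+q}(X_p,X_{p-1})\Rightarrow H_{p+q}(X),
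\]
with differentials $d_Y^r$, $d_X^r$ of bidegree $(-r,r-1)$, and a morphism $f^r_*$ between them.
\end{con}

The ideal $\I(G)$ grows when $G$ shrinks. Hence
\[
K=\bigoplus_{G\subset\dd Q}o(G)\otimes\I(G)
\]
is a subcomplex of $C(\dd Q)\otimes\Lambda$. A superscript $(q)$ will denote the part of exterior degree $q$, while the homological degree is always the dimension of faces.

\begin{lemma}\label{lemFirstPage}
The columns $p<n$ of $\Ey^1_{*,q}$ form the complex $C(\dd Q)\otimes\Lambda^{(q)}$, and there is an exact sequence of complexes
\begin{equation}\label{eqShort}
0\longrightarrow K^{(q)}\longrightarrow\Ey^1_{*,q}\stackrel{f^1_*}{\longrightarrow}\Ex^1_{*,q}\longrightarrow0.
\end{equation}
In particular $f^1_*$ is bijective for $p=n$. Moreover, $\Ex^1_{p,q}=0$ for $q>p$.
\end{lemma}

\begin{proof}
The spaces $Y/Y_{n-1}$ and $X/X_{n-1}$ coincide and have no homology above degree $2n$. This settles the column $p=n$.

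Let $p<n$ and write $Y_Z=\rho^{-1}(Z)$. By excision, the $p$-th column of $f^1_*$ is the direct sum, over the $p$-dimensional faces $G$, of the maps
\[
H_*(Y_G,Y_{\dd G})\to H_*(Y_G/T_G,\,Y_{\dd G}/T_G).
\]
Both pairs are principal bundles over $(G,\dd G)$ with connected structure group. Their Serre spectral sequences thus have constant coefficients and a single nonzero column. So the map is the projection of $\Lambda$-modules $o(G)\otimes\Lambda\to o(G)\otimes\Lambda/\I(G)$. (For a bundle trivial over $G$ this is the K\"unneth formula.) The target vanishes in exterior degrees $q>p$. Finally, $d^1_Y$ is $\Lambda$-linear, and in the row $q=0$ the map $\rho_*$ identifies it with the differential of $C(\dd Q)$.
\end{proof}

\section{Main results}\label{secMain}

\subsection{Comparison of the two spectral sequences}
Everything rests on the next lemma, which is proved in Section \ref{secKey}.

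\begin{lemma}[Key lemma]\label{lemKey}
$H_p(K^{(q)})=0$ for $p\geqslant q$.
\end{lemma}

\begin{thm}\label{thmMain}
For every Buchsbaum pseudo-cell complex $Q$ of dimension $n$, every principal $T^n$-bundle $Y\to Q$ and every characteristic map, the following hold.
\begin{enumerate}
\item The map $f^2_*\colon\Ey^2_{p,q}\to\Ex^2_{p,q}$ is bijective for $q<p$ and injective for $q=p$.
\item For $r\geqslant1$ we have $\Ex^r_{p,q}=0$ if $q>p$, and $\Ex^r_{n,n}=\Ex^1_{n,n}\cong\Ey^1_{n,n}$ via $f^1_*$.
\item Let $r\geqslant2$. If $p-r\geqslant q+r-1$, then $f^r_*$ is bijective at $(p,q)$ and
\[
d^r_X=f^r_*\circ d^r_Y\circ(f^r_*)^{-1}\quad\text{on }\Ex^r_{p,q}.
\]
Otherwise $d^r_X$ vanishes on $\Ex^r_{p,q}$.
\end{enumerate}
\end{thm}

\begin{proof}
From \eqref{eqShort} we get the exact sequence
\begin{equation}\label{eqLong}
H_p(K^{(q)})\longrightarrow\Ey^2_{p,q}\longrightarrow\Ex^2_{p,q}\longrightarrow H_{p-1}(K^{(q)}),
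\end{equation}
so the Key lemma gives (1). Lemma \ref{lemFirstPage} gives (2), since every differential leaving $(n,n)$ ends above the diagonal and none arrives there. The last assertion of (3) follows from (2).

For the rest of (3) it suffices to show that $f^r_*$ is injective for $p-q\geqslant0$ and bijective for $p-q\geqslant2r-3$. For $r=2$ this is (1). Assume it for $r$, and note that $d^r$ lowers $p-q$ by $2r-1$. Suppose $y\in\Ey^r_{p,q}$, $p\geqslant q$, and $f^r_*y=d^r_Xx$. Then $x=f^r_*y'$ for some $y'$, and $y=d^r_Yy'$ by injectivity. So $f^{r+1}_*$ is injective for $p\geqslant q$. Suppose next that $x\in\Ex^r_{p,q}$ is a cycle and $p-q\geqslant2r-1$. Then $x=f^r_*y$ for some $y$, and $d^r_Yy=0$ by injectivity. So $f^{r+1}_*$ is surjective for $p-q\geqslant2r-1$.
\end{proof}

\begin{rem}\label{remCorner}
In \cite[Th.~1]{Ay} the isomorphism at $p=q=n$ is asserted for $f^2_*$. This fails for $Q=[0,1]$: here $Y$ is a cylinder and $X=S^2$, so $\Ey^2_{1,1}=0$ and $\Ex^2_{1,1}=\ko$. The correct statement is the one in (2). It agrees with the value of $\Ex^2_{n,n}$ in \cite[Th.~2]{Ay} and with the formulation in \cite[Sec.~4]{AyII}. All other assertions of \cite[Th.~1]{Ay} are contained in Theorem \ref{thmMain} unchanged.
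\end{rem}

\subsection{Trivial bundles}
It is convenient to pass from $E^1$ to $E^2$ in two steps. First take homology of the subcomplex formed by the columns $p<n$, keeping the column $p=n$ as it is. Call the result $E^{1+}$. What remains of $d^1$ is a map $E^{1+}_{n,q}\to E^{1+}_{n-1,q}$, and its homology is $E^2$. Let $\delta_i\colon H_i(Q,\dd Q)\to H_{i-1}(\dd Q)$ be the boundary maps of the pair.

\begin{thm}\label{thmTrivial}
If $Y=Q\times T$, then
\[
\Ex^{1+}_{p,q}\cong
\begin{cases}
H_p(\dd Q)\otimes\Lambda^{(q)},& q<p<n,\\
\bigoplus_{i+j=n+q}H_i(Q,\dd Q)\otimes\Lambda^{(j)},& p=n,\\
0,& q>p,
\end{cases}
\]
and $f_*$ embeds $H_q(\dd Q)\otimes\Lambda^{(q)}$ in $\Ex^{1+}_{q,q}$ for $q<n$. From this page on, the only possibly nonzero components of differentials are
\[
f_*\circ(\delta_i\otimes\id)\colon H_i(Q,\dd Q)\otimes\Lambda^{(j)}\to\Ex^{1+}_{i-1,j},\qquad j<i\leqslant n,
\]
which occur on page $n+1-i$ (on page $1+$ if $i=n$). In particular, the off-diagonal terms of $\Ex^2$ are given by the same formula, with $H_n(Q,\dd Q)$ replaced by $\Ker\delta_n$ and $H_{n-1}(\dd Q)$ by $\coker\delta_n$.
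\end{thm}

\begin{proof}
For the filtration of $Q$ itself, the page $1+$ consists of $H_p(\dd Q)$ at $(p,0)$, $p<n$, and $H_i(Q,\dd Q)$ at $(n,i-n)$. Its only further differentials are therefore the maps $\delta_i$ from $(n,i-n)$ to $(i-1,0)$. By the K\"unneth formula, $\Ey$ is this spectral sequence tensored with $\Lambda$.

Restricting \eqref{eqShort} to $p<n$ gives \eqref{eqLong} with $E^{1+}$ in place of $E^2$ in these columns. So the Key lemma and Lemma \ref{lemFirstPage} yield the description of $\Ex^{1+}$, and naturality gives its differential. The later differentials are given by Theorem \ref{thmMain}(3). Each position with $p<n$ is the target of at most one of these maps, so it still carries $\Ex^{1+}$ when it is hit.
\end{proof}

\subsection{Diagonal terms}
In the next three theorems $Y=Q\times T$. The numbers $h_q$, $h'_q$, $h''_q$ and the reduced Betti numbers $\br_p$ are those of the poset $S$. Definitions and proofs are in Section \ref{secRanks}.

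\begin{thm}\label{thmRank}
$\dim\Ex^{1+}_{q,q}=h_q+\binom nq\sum_{p=0}^q(-1)^{p+q}\,\br_p$ for $0\leqslant q<n$.
\end{thm}

One calls $Q$ a \emph{Buchsbaum manifold} if there are isomorphisms $o(G)\cong\ko$ that identify $C_*(\dd Q)$ with the cellular cochain complex $C^{n-1-*}(S)$.

\begin{thm}\label{thmManif}
Let $Q$ be a Buchsbaum manifold.
\begin{enumerate}
\item $\dim\Ex^{1+}_{q,q}$ equals $h'_{n-q}$ for $0\leqslant q\leqslant n-2$, and $h'_1+n$ for $q=n-1$.
\item If in addition $H_n(Q,\dd Q)\cong\ko$ and $\delta_n$ is injective, then $\dim\Ex^2_{q,q}=h'_{n-q}$ for $0\leqslant q\leqslant n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmCone}
If $Q=P(S)$ for a Buchsbaum poset $S$, then $\dim\Ex^\infty_{q,q}=h''_q$ for $0\leqslant q\leqslant n$.
\end{thm}

Over $\mathbb{Q}$, generic circles form a characteristic map. So, as noted in \cite{Ay}, Theorem \ref{thmCone} recovers the rational case of the Novik--Swartz inequality $h''_q\geqslant0$ \cite{NS}.

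\section{Proof of the Key lemma}\label{secKey}

For $0\leqslant j\leqslant m$ let $\I_j(G)\subset\Lambda$ be the ideal generated by those $\omega_i$ for which $G\subset F_i$ and $i\leqslant j$. For a union $Z$ of proper faces define a subcomplex of $C(Z)\otimes\Lambda$ and the corresponding quotient:
\[
K_j(Z)=\bigoplus_{G\subset Z}o(G)\otimes\I_j(G),\qquad
A_j(Z)=(C(Z)\otimes\Lambda)/K_j(Z).
\]
They record the effect of collapsing only the first $j$ circles. Thus $K_0(Z)=0$ and $K_m(\dd Q)=K$.

Multiplication by $\omega_j$ induces an isomorphism of complexes
\begin{equation}\label{eqStep}
A_j^{(q-1)}(Z\cap F_j)\ \cong\ K_j^{(q)}(Z)/K_{j-1}^{(q)}(Z).
\end{equation}
Indeed, it commutes with the differential, which acts on the other tensor factor, so we may check this face by face. If $G\not\subset F_j$, then $G$ contributes to neither side. If $G\subset F_j$, then by \eqref{eqStar} the class $\omega_j$ is one of the free generators of the exterior algebra $\Lambda/\I_{j-1}(G)$. Multiplication by $\omega_j$ on this algebra has both kernel and image equal to $\I_j(G)/\I_{j-1}(G)$. It therefore maps $\Lambda/\I_j(G)$ isomorphically onto $\I_j(G)/\I_{j-1}(G)$.

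The Key lemma is the case $Z=\dd Q$, $j=m$ of the following statement.

\begin{lemma}\label{lemInduction}
If $Z$ is $\dd Q$ or a proper face, then $H_p(K_j^{(q)}(Z))=0$ for all $j$ and all $p\geqslant q$.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q\leqslant0$ the complexes are zero. Let $p\geqslant q\geqslant1$. For any proper face $G$ there is an exact sequence
\[
H_p(G)\otimes\Lambda^{(q-1)}\longrightarrow H_p(A_j^{(q-1)}(G))\longrightarrow H_{p-1}(K_j^{(q-1)}(G)).
\]
The left term vanishes because $G$ is acyclic, and the right term vanishes by induction. So the middle term is zero.

The set $Z\cap F_j$ is a disjoint union of proper faces: it equals $F_j$ if $Z=\dd Q$, and otherwise Lemma \ref{lemIntersect} applies. Hence $H_p(A_j^{(q-1)}(Z\cap F_j))=0$. By \eqref{eqStep}, every map in the chain
\[
0=H_p(K_0^{(q)}(Z))\to H_p(K_1^{(q)}(Z))\to\dots\to H_p(K_m^{(q)}(Z))
\]
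is surjective.
\end{proof}

This completes the proofs of Theorems \ref{thmMain} and \ref{thmTrivial}.

\section{Face numbers and ranks of diagonal terms}\label{secRanks}

\subsection{Preliminaries on face numbers}
Write $b_p$ and $\br_p$ for the Betti numbers and reduced Betti numbers of $|S|$, and put $\widetilde\chi=\sum_p(-1)^p\br_p$. The $h$-numbers of $S$ are defined by
\[
h(t)=\sum_{i=0}^nh_it^i=\sum_Gt^{\codim G}(1-t)^{\dim G},
\]
where $G$ runs over all faces, including $Q$. Further,
\[
h'_i=h_i+\binom ni\sum_{p=0}^{i-2}(-1)^{i-p}\,\br_p\quad(i\leqslant n),\qquad
h''_i=h_i+\binom ni\sum_{p=0}^{i-1}(-1)^{i-p}\,\br_p\quad(i<n),
\]
and $h''_n=h'_n$. Since $h_n=(-1)^{n-1}\widetilde\chi$, we have $h''_n=\br_{n-1}$.

The next lemma is standard; compare \cite{MasPan} and \cite[Sec.~3]{Ay}.

\begin{lemma}\label{lemBetti}
$H_*(\dd Q)\cong H_*(|S|)$.
\end{lemma}

\begin{proof}
The faces of $P(S)$ are contractible. So we can build, by induction on dimension, a map $\dd Q\to\dd P(S)=|S|$ carrying each face into the corresponding face. We claim that it induces a homology isomorphism from any union $Z$ of proper faces to the corresponding union. This is clear if $Z$ is empty or a single face. Otherwise $Z=G\cup Z'$, where $G$ is a maximal face of $Z$ and $Z'=Z\setminus G^\circ$. Each of $G$, $Z'$ and $G\cap Z'=\dd G$ contains fewer faces than $Z$, and the Mayer--Vietoris sequence completes the induction.
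\end{proof}

\subsection{General case}
Let $\chi_q=\sum_{p<n}(-1)^p\dim\Ex^1_{p,q}$. This number can equally be computed on the page $1+$. By Theorem \ref{thmTrivial} and Lemma \ref{lemBetti},
\begin{equation}\label{eqDiag}
\dim\Ex^{1+}_{q,q}=(-1)^q\chi_q-\binom nq\sum_{p=q+1}^{n-1}(-1)^{p+q}\,b_p\qquad(0\leqslant q<n).
\end{equation}
By Lemma \ref{lemFirstPage},
\begin{equation}\label{eqChi}
\sum_q\chi_qt^q=\sum_{G\neq Q}(-1)^{\dim G}\dim o(G)\,(1+t)^{\dim G}.
\end{equation}
The faces containing $G$ form a boolean lattice, so the binomial theorem gives
\[
(1+t)^{\dim G}=\sum_{H\supset G}(-t)^{\codim H}(1+t)^{\dim H}.
\]
Insert this in \eqref{eqChi} and sum over $G$ first. For a proper face $H$ the inner sum is the Euler characteristic of $C(H)$, which is $1$. For $H=Q$ it is that of $C(\dd Q)$, which is $1+\widetilde\chi$. Hence $\sum_q\chi_qt^q=h(-t)+\widetilde\chi\,(1+t)^n$, that is,
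\[
\chi_q=(-1)^qh_q+\binom nq\widetilde\chi.
\]
Substituting in \eqref{eqDiag} proves Theorem \ref{thmRank}.

\subsection{Buchsbaum manifolds}
Now $\dim o(G)=1$ for all proper faces, and $b_p=b_{n-1-p}$ by the definition of a Buchsbaum manifold and Lemma \ref{lemBetti}. The definition of $h$ gives $\sum_G(t-1)^{\dim G}=\sum_qh_{n-q}t^q$. So \eqref{eqChi} reads $\chi_q=(-1)^qh_{n-q}-(-1)^n\binom nq$, and \eqref{eqDiag} becomes
\[
\dim\Ex^{1+}_{q,q}=h_{n-q}+\binom nq\left(\sum_{p=0}^{n-q-2}(-1)^{n-q-p}\,b_p-(-1)^{n-q}\right).
\]
For $q\leqslant n-2$ the last term turns $b_0$ into $\br_0$, and we get $h'_{n-q}$. For $q=n-1$ we get $h_1+n=h'_1+n$. This is part (1) of Theorem \ref{thmManif}.

Under the assumptions of part (2), Theorem \ref{thmTrivial} shows that passing to $\Ex^2$ lowers the rank at $(n-1,n-1)$ by $\dim\Lambda^{(n-1)}=n$ and preserves the other diagonal terms. Also $\dim\Ex^2_{n,n}=1=h'_0$. This is part (2).

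\subsection{Cones}
If $Q=P(S)$, then $\delta_{q+1}$ maps $H_{q+1}(Q,\dd Q)$ isomorphically onto $\Hr_q(|S|)$. For $q<n$, Theorems \ref{thmTrivial} and \ref{thmRank} give
\[
\dim\Ex^\infty_{q,q}=\dim\Ex^{1+}_{q,q}-\binom nq\br_q=h''_q.
\]
Finally, $\dim\Ex^\infty_{n,n}=\dim H_n(Q,\dd Q)=\br_{n-1}=h''_n$. This proves Theorem \ref{thmCone}.

\section{Concluding remarks}\label{secRemarks}

\begin{enumerate}
\item In \cite{Ay} the Key lemma is stated for a torus of any rank, with $\Lambda$ replaced by a locally constant system of exterior algebras on the poset of proper faces. Section \ref{secKey} proves this version too. The rank of $T$ plays no role there. A locally constant system is constant on the subfaces of any one proper face, and constancy is used only on $F_j$ in \eqref{eqStep} and on $G$ in Lemma \ref{lemInduction}.

\item The last section of \cite{Ay} asks about torsion in the diagonal terms for $\ko=\Zo$ and $Y=Q\times T$. The Key lemma determines it. The complex $K$ is free, and its reduction modulo a prime $\ell$ is the analogous complex over $\Zo/\ell$. Thus $H_q(K^{(q)}\otimes\Zo/\ell)=0$ for all $\ell$, and $H_{q-1}(K^{(q)})$ is free by universal coefficients. So for $q<n$ the embedding $H_q(\dd Q)\otimes\Lambda^{(q)}\to\Ex^{1+}_{q,q}$ has free cokernel and splits. By Theorem \ref{thmTrivial}, $\Ex^\infty_{q,q}$ is then the direct sum of $\coker\delta_{q+1}\otimes\Lambda^{(q)}$ and a free group.

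\item The duality theorem of \cite{Ay,AyI} says more than the Key lemma: it also expresses $H_p(K^{(q)})$ for $p<q$ as the homology of a cosheaf. We have not reproved it, and Theorems \ref{thmMain}--\ref{thmCone} do not need it.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} K.~A.~Adiprasito, A.~Bj\"orner, \emph{Morse theory and Lefschetz properties on smooth tropical varieties}, arXiv:1401.7301.

\bibitem{AP} O.~Amini, M.~Piquerez, \emph{Tropical Feichtner--Yuzvinsky and positivity criterion for fans}, arXiv:2405.05014.

\bibitem{Ay} A.~Ayzenberg, \emph{Homology of torus spaces with acyclic proper faces of the orbit space}, arXiv:1405.4672.

\bibitem{AyI} A.~Ayzenberg, \emph{Locally standard torus actions and sheaves over Buchsbaum posets}, Sb. Math. 208:9 (2017), 1261--1281; arXiv:1501.04768.

\bibitem{AyII} A.~Ayzenberg, \emph{Locally standard torus actions and $h'$-vectors of simplicial posets}, arXiv:1501.07016.

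\bibitem{EV} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{MasPan} M.~Masuda, T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.

\bibitem{NS} I.~Novik, E.~Swartz, \emph{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. 222 (2009), 2059--2084.

\bibitem{Oda} T.~Oda, \emph{The algebraic de Rham theorem for toric varieties}, Tohoku Math. J. 45 (1993), 231--247; arXiv:alg-geom/9202007.

\bibitem{Yo} T.~Yoshida, \emph{Local torus actions modeled on the standard representation}, Adv. Math. 227 (2011), 1914--1955.

\end{thebibliography}

\end{document}
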